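\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Horn Problem for Unitary Orbits of Positive Compact Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible kernel dimensions of positive compact operators $A=B_1+\cdots+B_m$ whose nonzero eigenvalues are prescribed and simple. The Horn inequalities and their reverse analogues were known to characterize the nonzero eigenvalues, but these do not fix the operators up to unitary equivalence. We show that the kernels are governed by the convergence or divergence of certain series. These series measure how far the small eigenvalues can be raised or lowered without violating the inequalities. No trace class assumption is made, and the kernels may have finite or infinite dimension.
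\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues of a positive compact operator $A$ can be listed, with multiplicities, in a nonincreasing sequence $\Lambda_+(A)$. Zeros are appended only when $A$ has finite rank. For matrices, the triples
\[
(\alpha,\beta,\gamma)=(\Lambda_+(B+C),\Lambda_+(B),\Lambda_+(C))
\]
are described by Horn's inequalities, as shown by Klyachko \cite{Kl} and Knutson and Tao \cite{KT}. Friedland \cite{Fr} and Fulton \cite{Fu} extended this description to positive trace class operators. Bercovici, Li and Timotin \cite[Theorems 1.1 and 6.2]{BLT} then proved that, for arbitrary positive compact operators, such triples are characterized by the Horn inequalities and the extended reverse Horn inequalities. We call these triples \emph{admissible}.

The sequence $\Lambda_+(A)$ does not record the kernel of $A$. Admissibility therefore does not decide whether three given operators satisfy $A=UBU^*+VCV^*$ for some unitaries $U,V$. This difficulty is noted in \cite[Sections 4 and 6]{BLT}, where an example with forced kernels is given. When $C$ has rank one and $B+C$ is injective, the answer is known: $\ker B\ne0$ exactly when $\prod_i\alpha_{i+1}/\beta_i>0$; see G\'erard and Grellier \cite{GG}. The corresponding question for diagonals of one operator is the kernel problem of Kaftal, Loreaux and Weiss \cite{KW,LW}. It was solved recently by Bownik and Jasper \cite{BJ}; see also Zhao \cite{Z}. We know of no earlier general criterion for sums.

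To state our result we need some terminology. A perturbation of $(\alpha,\beta,\gamma)$ is \emph{balanced} if it is summable and the total change in $\alpha$ equals the total change in $\beta$ and $\gamma$ together. An admissible triple is \emph{interior} if, for every finite set of its nonzero entries, all sufficiently small balanced perturbations of those entries are admissible. A \emph{raising} of the triple is an admissible balanced perturbation $(\alpha',\beta',\gamma')$ such that $\alpha_i'\le\alpha_i$, $\beta_i'\ge\beta_i$ and $\gamma_i'\ge\gamma_i$ for large $i$. A \emph{lowering} is defined by the opposite inequalities. Here is the simplest case of Theorem \ref{main}.

\begin{thm}
Let $(\alpha,\beta,\gamma)$ be an interior triple without zero entries, and let $z_1,z_2\in\{0,1,\dots,\infty\}$. The following conditions are equivalent:
\begin{enumerate}
\item There are positive compact operators $B,C$ with these eigenvalue sequences such that $B+C$ is injective, $\dim\ker B=z_1$ and $\dim\ker C=z_2$.
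\item For all integers $0\le p\le z_1$ and $0\le q\le z_2$ there is a raising such that
\[
\sum_i\Big(1-\frac{\beta'_{i+p}}{\beta_i}\Big)_++\sum_i\Big(1-\frac{\gamma'_{i+q}}{\gamma_i}\Big)_+<\infty .
\]
Moreover, if $z_1<\infty$ there is a lowering such that
\[
\sum_i\Big(1-\frac{\max\{\beta_i',\beta_{i+1}\}}{\beta_i}\Big)_+=\infty,
\]
and the same holds for $z_2$ and $\gamma$.
\end{enumerate}
\end{thm}

Since admissibility is defined by explicit inequalities, condition (2) concerns only sequences of numbers. Requiring $B+C$ to be injective is no restriction, because $\ker(B+C)=\ker B\cap\ker C$ can be split off. We allow any number of summands, some of which may have finite rank. We also treat boundary tuples, by decomposing them into interior and finite ones. This solves the problem whenever the nonzero eigenvalues of each operator are simple. The necessity of our conditions holds for all multiplicities, but we do not prove sufficiency for repeated nonzero eigenvalues, and we do not treat indefinite summands.

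Section 2 deals with compressions of codimension one. Their use in detecting kernels follows \cite{GG,BJ}. In Section 3 we refine the interpolation result of \cite{BLT}, and we show that solutions vary stably with their eigenvalues. Section 4 describes a flow which removes the largest eigenvalues of the sum and of one summand without changing the other eigenvalues. Generic solutions are studied in Section 5, and the main theorem is proved in Section 6. Section 7 contains boundary tuples and examples.

\section{Admissible Tuples and Compressions}

Fix $m\ge2$. A \emph{tuple} $\theta=(\alpha,\beta^1,\dots,\beta^m)$ consists of nonincreasing sequences with limit zero. The positions of its entries are called \emph{places}, and those with a nonzero entry form its \emph{support}. The \emph{rank} of a sequence is the number of its nonzero terms. The tuple is \emph{simple} if none of its sequences repeats a nonzero value.

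Let $X=(B_1,\dots,B_m)$ be positive compact operators on a separable, infinite-dimensional complex Hilbert space. We always write $A=\sum_kB_k$, and we call $(\Lambda_+(A),\Lambda_+(B_1),\dots,\Lambda_+(B_m))$ the \emph{data} of $X$. Tuples which occur as data are \emph{admissible}. By \cite[Theorem 6.2]{BLT}, they are characterized by linear inequalities, each involving finitely many places. Hence admissibility is preserved by convex combinations and by entrywise limits.

We call $X$ a \emph{solution} if $A$ is injective, and denote by $\M(\theta)$ the set of solutions with data $\theta$ on a given space. This is a $G_\delta$ subset of a norm closed set, so it is completely metrizable. A property is \emph{generic} if it holds outside a meager set.

A family $\eta=(\eta^0,\dots,\eta^m)$ of summable sequences is \emph{balanced} if $\sum_i\eta^0_i=\sum_{k\ge1}\sum_i\eta_i^k$. An admissible $\theta$ is \emph{interior} if, for every finite subset $\mathcal N$ of its support, $\theta+\eta$ is an admissible tuple for all sufficiently small balanced $\eta$ supported in $\mathcal N$. An interior tuple is simple. If its support is infinite, at least two of the $\beta^k$ are nonzero.

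We order tuples by
\[
\theta\le\theta'\quad\text{if}\quad\alpha\ge\alpha'\ \text{ and }\ \beta^k\le\beta'^k\text{ for all }k .
\]
An admissible $\theta'$, with $\theta'-\theta$ balanced, is a \emph{raising} (\emph{lowering}) of $\theta$ if the inequality $\theta'\ge\theta$ ($\theta'\le\theta$) holds except at finitely many places in the support of $\theta$. For sequences we put $(S\beta)_i=\beta_{i+1}$ and
\[
\beta'\gtrsim\beta\ \text{ if }\ \sum_{\beta_i>0}\Big(1-\frac{\beta_i'}{\beta_i}\Big)_+<\infty,\qquad
\Gamma(\beta,\beta')=\sum_{\beta_i>0}\Big(1-\frac{\max\{\beta_i',\beta_{i+1}\}}{\beta_i}\Big)_+ .
\]
The relation $\gtrsim$ is transitive. Finally, $xy^*$ is the operator $h\mapsto\ip hy x$, we write $P_e=ee^*$ for a unit vector $e$, and $\Pi(B)$ is the projection onto $\ker B$.

\begin{lem}\label{compress}
Let $B'$ be the compression of a positive compact operator $B$ to $e^\perp$, where $\|e\|=1$. Set $\beta=\Lambda_+(B)$ and $\beta'=\Lambda_+(B')$. Then $S\beta\le\beta'\le\beta$, $\ker B'=\ker B\cap e^\perp$, and
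\begin{equation}\label{product}
\lambda\ip{(\lambda-B)^{-1}e}e=\prod_i\frac{\lambda-\beta_i'}{\lambda-\beta_i},\qquad\lambda\notin[0,\|B\|].
\end{equation}
In particular,
\[
\ip{Be}e=\sum_i(\beta_i-\beta_i'),\qquad\|\Pi(B)e\|^2=\prod_{\beta_i>0}\frac{\beta_i'}{\beta_i}.
\]
\end{lem}

\begin{proof}
The first two assertions are standard. In finite rank, \eqref{product} is Cramer's rule. The general case follows by truncating $B$, since interlacing gives $\sum_{i>n}(\beta_i-\beta_i')\le\beta_{n+1}$. For the last two formulas, expand at infinity and let $\lambda\uparrow0$, respectively.
\end{proof}

Thus, when $B$ has infinite rank, $e\not\perp\ker B$ if and only if $\beta'\gtrsim\beta$. The interlacing is \emph{strict} if $\beta_{i+1}<\beta_i'<\beta_i$ whenever $\beta_i>0$. For simple $\beta$, this means that $e$ is not orthogonal to the eigenspace of any isolated point of the spectrum of $B$. The lemma also shows that compressing $X$ to a space of finite codimension changes its data by a balanced family. The same is true if we adjoin finitely many one-dimensional direct summands.

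\begin{lem}\label{dilate}
In Lemma \ref{compress}, assume that the nonzero terms of $\beta'$ are distinct. Let $B_n'\to B'$ be positive compact operators on $e^\perp$, and let $\beta_n\to\beta$ uniformly, with $S\beta_n\le\Lambda_+(B_n')\le\beta_n$. Then there are positive compact operators $B_n\to B$ with compression $B_n'$ and $\Lambda_+(B_n)=\beta_n$.
\end{lem}

\begin{proof}
Let $\Delta_n$ be the product in \eqref{product} formed with $\beta_n$ and $\Lambda_+(B_n')$. The partial products of $\lambda/\Delta_n(\lambda)$ have interlacing zeros and poles. Hence
\[
\frac\lambda{\Delta_n(\lambda)}=\lambda-c_n-\int\frac{d\nu_n(t)}{\lambda-t}
\]
for a finite positive measure $\nu_n$ carried by the nonzero eigenvalues of $B_n'$. There is no atom at zero, because $1/\Delta_n(-t)\le1+\beta_{n,1}/t$. Choose a vector $x_n$ whose spectral measure for $B_n'$ is $\nu_n$, and put
\[
B_n=\begin{pmatrix}c_n&x_n^*\\x_n&B_n'\end{pmatrix}.
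\]
The Schur complement formula gives $\lambda\ip{(\lambda-B_n)^{-1}e}e=\Delta_n(\lambda)$. So $B_n$ is positive on the cyclic space of $e$, and it agrees with $B_n'$ on the orthogonal complement. Comparison with \eqref{product} yields $\Lambda_+(B_n)=\beta_n$.

The operator $B$ has the same form, with parameters $c,x,\nu$. The functions $\Delta_n$ converge locally uniformly, so $c_n\to c$, $\nu_n\to\nu$ weakly, and $\|x_n\|\to\|x\|$. Each nonzero eigenvalue of $B'$ is simple and isolated, so the corresponding atoms and eigenprojections converge. With suitable phases, each component of $x$ is therefore the limit of the corresponding component of $x_n$. It follows that $x_n\to x$.
\end{proof}

\section{Interpolation and Stability}

We use \cite[Proposition 3.2]{BLT} in the following form. Suppose that $A'=\sum B_k'$ and $A''=\sum B_k''$ are identities between Hermitian $n\times n$ matrices, with the same number of summands. Choose nonincreasing vectors $\alpha',\alpha'',\beta'^k,\beta''^k$ such that, with $\Lambda$ denoting the ordered eigenvalues,
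\[
\alpha'\le\Lambda(A'),\quad\beta'^k\ge\Lambda(B_k'),\quad\alpha''\ge\Lambda(A''),\quad\beta''^k\le\Lambda(B_k'').
\]
Then there is an identity $A=\sum B_k$ in which every eigenvalue lies between the corresponding primed and doubly primed entries. We need an infinite version which keeps track of balance.

\begin{prop}\label{interp}
Let $p,q$ be admissible, with $p-q$ balanced. Let $\theta^-\le\theta^+$ be tuples such that $\theta^-\le q$, $p\le\theta^+$, and $\theta^\pm-p$ are summable. Then there is an admissible $r$ such that $\theta^-\le r\le\theta^+$ and $r-p$ is balanced.
\end{prop}

\begin{proof}
We first recall a familiar device. Let $R$ be a Hermitian matrix of even size $n$ with $\tr R=0$ and $\|R\|\le c$. Order its eigenvalues so that their partial sums satisfy $|s_i|\le c$. Then $R$ is unitarily equivalent to
\[
\operatorname{diag}(s_1,-s_1,s_3,-s_3,\dots)+\operatorname{diag}(0,s_2,-s_2,\dots,s_{n-2},-s_{n-2},0).
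\]
Each block $\operatorname{diag}(s,-s)$ is a sum of two matrices with eigenvalues $\pm c$. Thus $R$ is a sum of four matrices having the eigenvalues $\pm c$ with multiplicity $n/2$.

Take operators with data $p$, and keep only the first $N$ terms of the spectral decomposition of each, including the sum. The truncations act on a space of dimension $n=2(m+1)N$. They satisfy $A=\sum B_k+R_p$, where $\|R_p\|\le\delta_N$ and $\delta_N\to0$. Do the same for $q$. Balance gives $\tr R_p-\tr R_q\to0$. Write each of $R_p,R_q$ as a scalar matrix plus four matrices as above, with $c=2\delta_N$.

Now apply the quoted result, with $m+5$ summands, to the truncations of $\theta^+$ and $\theta^-$. We get positive matrices whose eigenvalues lie between these truncations, and for which $R=A-\sum B_k$ has norm $O(\delta_N)$ and trace between $\tr R_p$ and $\tr R_q$. Let $r$ be an entrywise limit point of their eigenvalues as $N\to\infty$. It is admissible because $\|R\|\to0$, and $r-p$ is balanced by dominated convergence.
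\end{proof}

The next lemma says that an approximate solution is close to a better one, with constants independent of the dimension. The proof uses flags as in \cite{Kl} and the function of Kempf and Ness \cite{KN}. The idea of testing against spectral projections of the metric comes from Uhlenbeck and Yau \cite{UY}.

\begin{lem}\label{kn}
Let $T_0,\dots,T_m$ be Hermitian $n\times n$ matrices with $\sum T_k=R+Z$, where $\|R\|<\delta$ and $\|Z\|_1<\varepsilon$. Assume that some unitary conjugates of the $T_k$ have a sum of norm less than $\delta$. Then there are unitary conjugates $\tilde T_k$ with $\|\sum\tilde T_k\|\le\delta$ and the following property. If $\lambda<\lambda+c$ are consecutive eigenvalues of $T_k$, and $P,\tilde P$ are the spectral projections of $T_k,\tilde T_k$ for $(\lambda,\infty)$, then
\[
\|P-\tilde P\|\le2\min\{\rank P,\,n-\rank P\}\sqrt{\varepsilon/c}.
\]
\end{lem}

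\begin{proof}
Write $T_k=t_k+\sum_Fc_FP_F$, where $F$ runs through the upper spectral subspaces of $T_k$ and $c_F>0$ are the gaps. Below, $F$ runs through the subspaces for all $k$, and $t=\sum t_k$. For a subspace $L$ set
\[
\deg L=t\dim L+\sum_Fc_F\dim(F\cap L).
\]
Then $\deg L\le\tr(P_L\sum T_k)$, with equality for $L=\mathbb C^n$. By hypothesis, some flags of the given types therefore satisfy, for some $\delta_0<\delta$ and all $L$,
\begin{equation}\label{semistable}
\deg L\le\delta_0\dim L,\qquad\deg\mathbb C^n-\deg L\ge-\delta_0\operatorname{codim}L .
\end{equation}
The existence of a subspace meeting the flags in at least prescribed dimensions is a Zariski closed condition on the flags. Hence \eqref{semistable} holds on a dense set. After an arbitrarily small perturbation we may assume that it holds for our flags.

For invertible $G$ define
\begin{align*}
\mu(G)&=t+\sum_Fc_FP_{GF},\\
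\psi(G)&=t\log|\det G|+\tfrac12\sum_Fc_F\log\det(P_FG^*G|F).
\end{align*}
Then $\mu(G)$ is a sum of unitary conjugates of the $T_k$. For Hermitian $Y$, the derivative of $\psi(e^{sY}G)$ at $s=0$ is $\tr Y\mu(G)$. For Hermitian $h$, the function $\psi(e^{sh})$ is convex in $s$, being built from logarithms of sums of exponentials. Its slope at $+\infty$ is
\[
\int_0^\infty(\deg\mathbb C^n-\deg L_\tau)\,d\tau-\int_{-\infty}^0\deg L_\tau\,d\tau\ \ge\ -\delta_0\|h\|_1,
\]
where $L_\tau$ is the spectral subspace of $h$ for $(-\infty,\tau]$. By convexity on rays and compactness of the unit sphere, $\psi(e^h)+\delta\|h\|_1$ has bounded sublevel sets. Let $h$ be a minimizer.

By polar decomposition, $e^h$ minimizes $\psi(G)+\delta\|\log|G|\|_1$ over all invertible $G$. The last norm is subadditive under products, since it equals $\max_j\log\|\wedge^jG\|+\max_j\log\|\wedge^jG^{-1}\|$. Hence $|\tr Y\mu(e^h)|\le\delta\|Y\|_1$ for all Hermitian $Y$, that is, $\|\mu(e^h)\|\le\delta$.

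Let $Q$ be the projection onto $L_\tau^\perp$. If $\tau\ge0$, varying $h$ in the direction $Q$ gives $\tr Q\mu(e^h)=-\delta\tr Q$. If $\tau<0$, we get similarly $\tr(1-Q)\mu(e^h)=\delta\tr(1-Q)$. Since $\mu(1)=R+Z$ and $\tr\mu(e^h)=\tr\mu(1)$, in both cases
\begin{equation}\label{test}
\sum_Fc_F\tr Q(P_{e^hF}-P_F)\le\varepsilon .
\end{equation}

By the singular value decomposition, $F$ has an orthonormal basis $(x_i)$ for which the vectors $y_i=e^{h-\tau_i}x_i$, with $\tau_i=\log\|e^hx_i\|$, are orthonormal. We have $\|Qy_i\|\ge\|Qx_i\|$ for every $\tau$: compare components directly if $\tau\ge\tau_i$, and use $1-Q$ otherwise. So \eqref{test} is a sum of nonnegative terms $c_F(\|Qy_i\|^2-\|Qx_i\|^2)$. For $\tau=\tau_i$, the inequality $(a-1)^2\le|a^2-1|$ for $a>0$ gives
\[
\|y_i-x_i\|^2\le2(\|Qy_i\|^2-\|Qx_i\|^2)\le2\varepsilon/c_F .
\]
Thus $\|P_{e^hF}-P_F\|\le\dim F\sqrt{2\varepsilon/c_F}$. The same argument applies to $F^\perp$ and $-h$, because $(e^hF)^\perp=e^{-h}F^\perp$.
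\end{proof}

\begin{prop}\label{stable}
Let $X$ be a solution with simple data $\theta$, and let $X_n\to X$ be solutions with data $\theta_n$. Let $\theta_n'$ be admissible, with $\varepsilon_n=\|\theta_n'-\theta_n\|_1\to0$, and assume that all these tuples have the same support. Then there are $Y_n\in\M(\theta_n')$ with $Y_n\to X$. Moreover, if $u,w$ denote unit eigenvectors of $A,B_k$ at two fixed places of the support, the values of $|\ip uw|$ for $Y_n$ and $X_n$ differ by $O(\sqrt{\varepsilon_n})$.
\end{prop}

\begin{proof}
Fix $n$, with $\varepsilon_n>0$, and let $(e_i)$ be an eigenbasis for the sum of $X_n$. Truncate the operators $-A,B_1,\dots,B_m$ of $X_n$ after $N$ eigenvalues, and replace these eigenvalues by those prescribed by $\theta_n'$. On a space of dimension $(m+1)N+1$, Lemma \ref{kn} applies with $\varepsilon=2\varepsilon_n$ and with $\delta=\delta_N\to0$. The required conjugates come from truncating operators with data $\theta'_n$.

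We obtain finite rank operators with $\|\tilde A-\sum\tilde B_k\|\le\delta_N$. Their eigenvectors at any fixed place are, up to phases, within $O(\sqrt{\varepsilon_n})$ of those of $X_n$, uniformly in $N$. Conjugate them by a unitary which takes the eigenvectors of $\tilde A$ to $e_1,\dots,e_N$. Since $0\le\tilde B_k\le\tilde A+\delta_N$, a subsequence converges in norm, as $N\to\infty$, to some $Y_n\in\M(\theta_n')$.

Each coordinate, in the basis $(e_i)$, of a fixed eigenvector of $Y_n$ is within $O(\sqrt{\varepsilon_n})$ of its value for $X_n$. This is the last assertion. It also shows that the eigenvectors of $Y_n$ converge weakly, hence in norm, to those of $X$. As the eigenvalues converge uniformly, $Y_n\to X$.
\end{proof}

\section{Deflation}

Let $\mu\ne0$ be a simple eigenvalue of a compact selfadjoint operator $T$, with unit eigenvector $u$. The \emph{reduced resolvent} $R$ equals $(\mu-T)^{-1}$ on $u^\perp$ and vanishes on $u$. Both $\mu$ and $R$ depend smoothly on $T$. We will solve differential equations of the form
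\begin{equation}\label{flow}
\dot T=xu^*+ux^*,\qquad\dot u=Rx,
\end{equation}
where $x$ is a smooth function of the operators and eigenvectors involved. By first order perturbation theory, these equations preserve the relation $Tu=\mu u$.

\begin{lem}\label{flowlem}
Along \eqref{flow} we have $\dot\mu=2\re\ip xu$, and the pair $(u,T-\mu P_u)$ is transported by the unitaries which solve $\dot U=KU$, where $K=\dot uu^*-u\dot u^*$. In particular, the other eigenvalues of $T$ and $\dim\ker T$ remain constant.
\end{lem}

\begin{proof}
We have $Ku=\dot u$ and $[K,T]=yu^*+uy^*$, where $y=(\mu-T)\dot u=(1-P_u)x$. Hence $\dot T=[K,T]+2\re\ip xu\,P_u$.
\end{proof}

Associate a graph with each solution having simple data. Its vertices are the places of the support, represented by unit eigenvectors. An eigenvector of $A$ is joined to an eigenvector of some $B_k$ when they are not orthogonal. The eigenvectors of $A$ form a basis, so the components of the graph span the minimal reducing subspaces. In particular, the solution is irreducible exactly when the graph is connected.

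If $u,w$ are nonorthogonal eigenvectors of $A,B_k$, consider the flow
\begin{equation}\label{transfer}
\dot A=\dot B_k=\frac{P_uP_w+P_wP_u}{2\tr P_uP_w},
\end{equation}
with the other summands fixed. By Lemma \ref{flowlem}, it increases the two corresponding eigenvalues at unit speed and leaves all the others unchanged.

\begin{lem}\label{land}
Let $X$ be an irreducible solution with simple data, and let $\mathcal N$ be a finite subset of their support. There are $C,\delta>0$ with the following property. If $Y$ is a solution with data $\theta'$ and $\|Y-X\|<\delta$, and $\eta$ is balanced, supported in $\mathcal N$, and $\|\eta\|_1<\delta$, then $\M(\theta'+\eta)$ contains a point within $C\|\eta\|_1$ of $Y$. In particular, the data of $X$ are interior.
\end{lem}

\begin{proof}
Choose a finite tree in the graph of $X$ which contains $\mathcal N$. The changes of data produced by its edges span the balanced families supported in the tree. Run the flows \eqref{transfer} for these edges one after another, forward or backward. They are defined, with bounded speed, in a neighborhood of $X$.
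\end{proof}

We now follow \eqref{transfer} for infinite time. Fix $l$. A solution \emph{can be deflated at $l$} if $B_l\ne0$, the largest eigenvalues of $A$ and $B_l$ are simple, and the corresponding eigenvectors are not orthogonal. This is an open condition.

A \emph{model} consists of a projection $P_e$ and positive compact operators $\hat B_1,\dots,\hat B_m$, with sum $\hat A$, having three properties. First, the largest eigenvalue of $\hat B_l$ is simple, with eigenvector $e$. Second, the compressions $B_k'$ to $e^\perp$ form a solution $X'$, with sum $A'$. Third, $\ip{\hat Ae}e>\|A'\|$. The \emph{data} of the model are the sequences $\Lambda_+(\hat B_k)$ and
\[
\alpha=(\ip{\hat Ae}e,\Lambda_+(A')).
\]

\begin{prop}\label{deflate}
There is a locally Lipschitz homeomorphism $X\mapsto\hat X$ from the set of solutions which can be deflated at $l$ onto an open set of models. It preserves data and commutes with unitary conjugation. Moreover, $\hat B_k=B_k$ for $k\ne l$, and $\hat B_l$ is unitarily equivalent to $B_l$.
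\end{prop}

\begin{proof}
Let $a,b$ be the largest eigenvalues of $A,B_l$, and choose unit eigenvectors $e,f$ with $c=\ip ef>0$. Run \eqref{transfer} for this pair. Then $T=A-B_l$ and $a-b$ are constant. We have $\dot e=R_Af/2c$ and $\dot f=R_Be/2c$, where both reduced resolvents are positive. Hence $c$ is nondecreasing, and the flow exists for all positive time.

Put $A^\circ=A-aP_e$ and use $\tau=1/a$ as the variable. Then $P_f$ is the eigenprojection for the largest eigenvalue of
\[
\tau B_l=P_e+\tau(A^\circ-T).
\]
It is a smooth function of $(\tau,e,A^\circ,T)$, also near $\tau=0$, where it equals $P_e$. Thus $(1-P_e)P_fe=\tau v$ with $v$ smooth, and the flow takes the form
\begin{equation}\label{regular}
\frac{de}{d\tau}=-\frac{(1-\tau A^\circ)^{-1}v}{2\tr P_eP_f},\qquad
\frac{dA^\circ}{d\tau}=\Big[\frac{de}{d\tau}e^*-e\Big(\frac{de}{d\tau}\Big)^*,\ A^\circ\Big].
\end{equation}
This system is smooth at $\tau=0$. Its right side is bounded for small $\tau$, since $\|A^\circ\|$ is constant. So the solution extends to $\tau=0$. Let $e$ now denote the limit vector, and $A'$ the restriction of the limit of $A^\circ$ to $e^\perp$.

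Since $\|e-f\|=O(\tau)$ along the flow, we have $\dot f=O(a^{-2})$. Hence the unitaries transporting $B^\circ=B_l-bP_f$ converge in norm. Compress the identity $aP_e+A^\circ-T=bP_f+B^\circ$ to $e^\perp$ and to $\mathbb Ce$, and let $\tau\to0$. We find that the limit $B_l'$ of $B^\circ$ on $e^\perp$ equals $A'$ minus the compression of $T$, and that $a-b=\ip{Te}e$. Therefore $\hat B_l=\beta_1^l\oplus B_l'$ and $\hat B_k=B_k$, $k\ne l$, define a model with the same data as $X$.

Conversely, given any model near $\hat X$, solve \eqref{regular} from $\tau=0$ to $\tau=1/\ip{\hat Ae}e$. This is possible by continuous dependence on the initial values and on $T$. The computation just made shows that the result is a solution with the given model. Uniqueness and smooth dependence for \eqref{regular} give the remaining assertions.
\end{proof}

We call $X'$ the \emph{deflation} of $X$. Its data $\theta'$ are a \emph{step} from $\theta$, which means that $\theta'-\theta$ is balanced and
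\[
\alpha'=S\alpha,\qquad\beta'^l=S\beta^l,\qquad S\beta^k\le\beta'^k\le\beta^k\quad(k\ne l).
\]
Applying Lemma \ref{dilate} to each $k\ne l$, and then inverting the map $X\mapsto\hat X$, we obtain the following lifting property. Balance gives the first entry of $\alpha$ its required value.

\begin{cor}\label{lift}
Assume that $X\in\M(\theta)$ has a deflation $X'$ with simple data. Let $\theta_n\to\theta$ uniformly, and let $Y_n'\to X'$ be solutions whose data are steps from $\theta_n$. For large $n$, $Y_n'$ is the deflation of some $Y_n\in\M(\theta_n)$, and $Y_n\to X$.
\end{cor}

\section{Generic Solutions}

Throughout this section $\theta$ is interior and $\alpha$ has infinite rank.

\begin{prop}\label{irred}
A generic element of $\M(\theta)$ is irreducible.
\end{prop}

\begin{proof}
Fix places in two different sequences $\beta^k,\beta^j$, with eigenvectors $u,w$. The solutions for which these places lie in one component of the graph form an open set. By Baire's theorem it suffices to show that each such set is dense, because at least two summands are nonzero and every eigenvector of $A$ has a neighbor.

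Assume that $u,w$ lie in different components for $X$, and consider the flow
\begin{equation}\label{join}
\dot B_k=-\dot B_j=uw^*+wu^*,\qquad\dot u=R_kw,\qquad\dot w=-R_ju .
\end{equation}
It fixes $A$, and moves the two eigenvalues with speeds $\pm2\re\ip uw$. The derivative of $\ip uw$ is the real number $\kappa=\ip{R_kw}w-\ip u{R_ju}$.

Suppose first that $\kappa(X)\ne0$; by symmetry, $\kappa(X)>0$. Decrease the eigenvalue of $u$, and increase that of $w$, by a small $\varepsilon$. The new tuple is admissible, and Proposition \ref{stable} provides solutions for it which tend to $X$ as $\varepsilon\to0$. Start \eqref{join} from such a solution, with phases chosen so that $\ip uw\ge0$. Since $\kappa$ stays bounded below, the data return to $\theta$ within time $O(\sqrt\varepsilon)$. At that moment $\ip uw>0$, so $u,w$ lie in one component.

Suppose now that $\kappa(X)=0$, and run \eqref{join} from $X$ for time $s$. Then $\ip uw=O(s^2)$, so the data change by $O(s^3)$. The initial velocity $R_kw$ is a nonzero vector in the span of the component of $w$. Thus that component contains an eigenvector $e_i$ of $A$ with
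\begin{equation}\label{amplitude}
|\ip u{e_i}|\ge cs\quad\text{for small }s,\text{ where }c>0 .
\end{equation}
Proposition \ref{stable} takes us back to $\M(\theta)$ while changing this quantity by $O(s^{3/2})$. The resulting solutions tend to $X$, and they join $u$ to $e_i$, hence to $w$.
\end{proof}

\begin{prop}\label{regprop}
Assume that $\beta^l\ne0$. A generic $X\in\M(\theta)$ can be deflated at $l$, with strict interlacing for every $k\ne l$. Moreover, its deflation is irreducible or has only one nonzero summand.
\end{prop}

\begin{proof}
Lemma \ref{land} has the following consequence. Let $X\in\M(\theta)$ be irreducible, and let $\Phi\ge0$ be a Lipschitz function on the solutions near $X$. Suppose that solutions $X_s\to X$ satisfy $\Phi(X_s)\ge cs$, with $c>0$, and that their data differ from $\theta$ by a balanced family of size $O(s^2)$ supported in a fixed finite part of the support. Then $X$ is a limit of points of $\M(\theta)$ where $\Phi>0$.

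The assertions amount to countably many open conditions. We prove their density in three stages. At each stage we start from an irreducible $X$ which satisfies the conditions of the earlier stages.

(1) Suppose that the top eigenvectors $e,f$ of $A,B_l$ are orthogonal. Use the flow $\dot A=\dot B_l=ef^*+fe^*$. The derivative of $\ip ef$ is $\ip{R_Af}f+\ip e{R_Be}>0$, and the data change by $O(s^2)$. Take $\Phi=|\ip ef|$.

(2) Pass to the model. Suppose that $Qe=0$, where $Q$ is the eigenprojection of $B_k$, $k\ne l$, for an isolated point $\mu$ of its spectrum. Let $g$ be an eigenvector of $B_k$ for a nonzero eigenvalue. Let $u$ be a unit multiple of $e$ or of an eigenvector of $A'$, with phase chosen so that $\re\ip gu=0$. Use the flow
\[
\dot{\hat B}_k=gu^*+ug^*,
\]
keeping $e$ and the other $\hat B_j$ fixed. If $u\perp e$, the operator $A'$ also follows an equation \eqref{flow}; otherwise $A'$ and $u$ are constant. In either case the data change at two places, by a balanced family of size $O(s^2)$.

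The possible vectors $u$ span the space. If $\mu>0$, take $Q=P_g$. The derivative of $\ip ge$ is $\ip u{R_ke}$, which is nonzero for some $u$. If $\mu=0$, choose $g\not\perp e$ and $u$ with $Qu\ne0$. By Lemma \ref{flowlem}, the derivative of $Qe$ is
\begin{equation}\label{kermove}
-\ip eg\,Q\dot g,
\end{equation}
and $Q\dot g$ is a nonzero multiple of $Qu$. In both cases take $\Phi=\|Qe\|$, where $Q$ is extended to nearby solutions as the spectral projection for a small disk about $\mu$.

(3) Now $X'$ has simple data. Suppose that eigenvectors $u,w$ of two different summands of $X'$ lie in different components. Apply \eqref{join} to $X'$ for time $s$. The data change by $O(s^2)$ at two places, and \eqref{amplitude} holds. By strict interlacing, Corollary \ref{lift} lifts these solutions without changing $\beta_1^l$ or $\beta^k$, $k\ne l$. The data of the lifts differ from $\theta$ by $O(s^2)$, and only at $\alpha_1$ and one entry of $\beta^l$. Take for $\Phi$ the quantity $|\ip u{e_i}|$, computed in the deflation.
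\end{proof}

\begin{prop}\label{free}
Assume that $k\ne l$ and that $\beta^k$ has infinite rank. If some element of $\M(\theta)$ can be deflated at $l$ with $e\perp\ker B_k$ in its model, then $\ker B_k=0$ generically in $\M(\theta)$.
\end{prop}

\begin{proof}
Let $q$ be the data of the deflation of that element, so that $\sum_i(1-q_i^k/\beta_i^k)=\infty$. Let $X$ be as in Proposition \ref{regprop}, and let $p$ be the data of $X'$. The tuples $(1-s)p+sq$, $0<s<1$, are admissible steps from $\theta$, and the series diverges for them too. By Proposition \ref{stable} and Corollary \ref{lift}, $X$ is a limit of elements of $\M(\theta)$ with $e\perp\ker B_k$. Since
\begin{equation}\label{usc}
\|\Pi(B_k)e\|^2=\inf_{t>0}\ip{t(t+B_k)^{-1}e}e
\end{equation}
is upper semicontinuous, the relation $e\perp\ker B_k$ is generic.

Fix places in the supports of $\beta^k$ and $\beta^j$, $j\ne k$, other than the first place of $\beta^l$. Let $g,w$ be the corresponding eigenvectors in a model. Put $Z=i[P_g,P_w]$ and consider the flow
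\[
\dot{\hat B}_k=Z,\qquad\dot{\hat B}_j=-Z,
\]
with $e$ fixed. When $j=l$, replace $Z$ in the second equation by its compression to $e^\perp$. Both equations have the form \eqref{flow} with $\dot\mu=0$; in the first one, $x=-i\ip gw w$. The flow also preserves $A'$ and $\ip{\hat Ae}e$. It therefore acts by homeomorphisms on the space of models with data $\theta$.

It follows that, for a generic $X$, the relation $\Pi(B_k)e=0$ persists at all small rational times along each of these countably many flows. Differentiating as in \eqref{kermove} gives
\[
\ip eg\ip gw\,\Pi(B_k)w=0 .
\]
We may assume that $X$ is as in Proposition \ref{regprop}, so $\ip eg\ne0$ for every $g$. Then each $w$ either lies in $\ker B_k$ or is orthogonal to it. Hence $\ker B_k\subset e^\perp$ reduces $X'$, and $B_k'$ vanishes on it. Since $B_k'\ne0$, and $X'$ is irreducible or has $B_k'=A'$, we conclude that $\ker B_k=0$.
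\end{proof}

\section{Kernels of the Summands}

We can now state the main result. Put $\rho_k=\sum_{j\ne k}\rank\beta^j$.

\begin{thm}\label{main}
Let $\theta$ be an interior tuple with $\alpha$ of infinite rank, and let $z\in\{0,1,\dots,\infty\}^m$. The following conditions are equivalent:
\begin{enumerate}
\item There is $X\in\M(\theta)$ with $\dim\ker B_k=z_k$ for all $k$.
\item We have $z_k\le\rho_k$ for all $k$, and:
\begin{enumerate}
\item[(R)] for every vector $y\le z$ of nonnegative integers, $\theta$ has a raising $\theta'$ with $S^{y_k}\beta'^k\gtrsim\beta^k$ for all $k$;
\item[(L)] for every $k$ with $z_k<\rho_k$, $\theta$ has a lowering $\theta'$ with $\Gamma(\beta^k,\beta'^k)=\infty$.
\end{enumerate}
\end{enumerate}
The implication $(1)\Rightarrow(2)$ holds for every tuple $\theta$, simple or not.
\end{thm}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
The space $\ker B_k$ meets $\bigcap_{j\ne k}\ker B_j$ trivially, so $z_k\le\rho_k$. Fix $c>\alpha_1$.

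For (R), choose subspaces $V_k\subset\ker B_k$ of dimension $y_k$. Let $E$ be spanned by the first $D$ eigenvectors of $A$, with $D$ so large that $V_k\cap E^\perp=0$ for all $k$. Compress $B_k$ to $E^\perp$ one dimension at a time. The first $y_k$ vectors removed can be chosen not orthogonal to the current kernel. By Lemma \ref{compress}, the resulting sequence is $\ge S^D\beta^k$ and $\gtrsim S^{D-y_k}\beta^k$. Now adjoin $D$ one-dimensional summands on which every $B_k$ equals $c$. The data form the required raising.

For (L), note that $z_k<\infty$, so $B_k$ has infinite rank. Choose $d_j\le\rank B_j$, $j\ne k$, with sum $D=z_k+1$. Let $E$ be a $D$-dimensional space containing the first $d_j$ eigenvectors of each such $B_j$. It contains a unit vector $e\perp\ker B_k$. Compress to $E^\perp$. Then, for each $j\ne k$, adjoin $d_j$ one-dimensional summands on which $B_j=c$ and the other operators vanish. The data form a lowering $\theta'$. If $\tilde\beta$ lists the eigenvalues of the compression of $B_k$ to $e^\perp$, then $\beta'^k\le\tilde\beta$, and
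\[
\Gamma(\beta^k,\beta'^k)\ge\sum_i(1-\tilde\beta_i/\beta_i^k)=\infty
\]
by Lemma \ref{compress}.
\end{proof}

Assume now that (2) holds. Call $k$ \emph{infinite} if $\beta^k$ has infinite rank. For any other $k$, the conclusion of (L) is impossible, so $z_k=\rho_k=\infty$; this is also the dimension of $\ker B_k$ in every solution. After renumbering, we are in one of two cases.

\emph{Case I.} The indices $1$ and $2$ are infinite. Let $(l_1,l_2,\dots)=(1,2,1,2,\dots)$.

\emph{Case II.} Only the index $1$ is infinite. Let $(l_1,\dots,l_{\rho_1})$ list each $k\ne1$ exactly $\rank\beta^k$ times.

Starting from $X^0=X$, let $X^j$ be the deflation of $X^{j-1}$ at $l_j$, when it exists. Step $j$ is \emph{free} for $k$ if $l_j\ne k$. Let $d_k(j)$ count the steps among the first $j$ which are not free for $k$. Denote by $\pi_{k,s}(X)$ the value of $\|\Pi(B_k)e\|^2$ in the model at the $s$th free step for $k$. This number is given by the product in Lemma \ref{compress}, and it is upper semicontinuous by \eqref{usc}. We have
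\begin{equation}\label{count}
\dim\ker B_k=\dim\ker B_k^D+\#\{s\le D-d_k(D):\pi_{k,s}(X)>0\},
\end{equation}
where $B_k^D$ is the $k$th summand of $X^D$.

Say that $X$ is \emph{regular to depth $D$} if $X^1,\dots,X^D$ exist, all free steps interlace strictly, and $X^D$ is irreducible or has only one nonzero summand. In that case $X^j$ is irreducible for every $j<D$. Indeed, a reducing subspace $L$ of $X^j$ also reduces its model, and we may assume that $L\perp e$. By strict interlacing, the summands with $k\ne l_{j+1}$ vanish on $L$, and one of them is nonzero in $X^{j+1}$. As $L$ reduces $X^{j+1}$, downward induction gives $L=0$.

Propositions \ref{irred} and \ref{regprop}, Lemma \ref{land} and Corollary \ref{lift} show that solutions regular to any available depth are dense. They also show that the depth of regularity can be increased by an arbitrarily small perturbation which keeps the data of $X^1,\dots,X^D$.

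\begin{lem}\label{stage}
Let $X\in\M(\theta)$ be regular to depth $D$, where $D\ge2$ in Case I and $D=\rho_1$ in Case II. For each infinite $k$, let
\[
0\le x_k\le y_k\le\min\{z_k,\,D-d_k(D)\}
\]
be integers such that $\pi_{k,s}(X)>0$ for $s\le x_k$. Then there are $Y_n\to X$ in $\M(\theta)$, regular to depth $D$, such that for every infinite $k$:
\begin{enumerate}
\item[(i)] $\pi_{k,s}(Y_n)>0$ for $s\le y_k$;
\item[(ii)] $\pi_{k,s}(Y_n)\to\pi_{k,s}(X)$ for $s\le x_k$;
\item[(iii)] if $y_k=z_k$, then $\pi_{k,s}(Y_n)=0$ for $y_k<s\le D-d_k(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $d_k=d_k(D)$, and put $y_k=0$ when $k$ is not infinite. Let $p=(p^0,\dots,p^m)$ be the data of $X^D$. Then $p^0=S^D\alpha$ and $S^D\beta^k\le p^k\le S^{d_k}\beta^k$. For infinite $k$, Lemma \ref{compress} gives $p^k\gtrsim S^{D-x_k}\beta^k$. Let $K$ be the set of infinite $k$ with $y_k=z_k<D-d_k$.

\emph{Step 1: the last tuple.} We construct admissible tuples $r=r(t)$, for small $t>0$, such that $r\to p$ in $\ell^1$ as $t\to0$. They have the support of $p$, the difference $r-p$ is balanced, $r^0=S^D\alpha$, and $S^D\beta^k\le r^k\le S^{d_k}\beta^k$. In addition, for infinite $k$:
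\begin{enumerate}
\item[(a)] $r^k\gtrsim S^{D-y_k}\beta^k$;
\item[(b)] apart from its first term, $r^k$ dominates a sequence which is independent of $t$ and $\gtrsim S^{D-x_k}\beta^k$;
\item[(c)] $\Gamma(S^{d_k}\beta^k,r^k)=\infty$ if $k\in K$.
\end{enumerate}

In Case II we have $p^1=S^D\alpha$, and $r=p$ will do. Indeed, a raising satisfies $\alpha_i\ge\alpha_i'\ge\beta_i'^1$ for large $i$, which gives (a). In a lowering, the other summands have total rank at most $D$. So $\alpha_{i+D}\le\alpha'_{i+D}\le\beta_i'^1$ for large $i$, which gives (c).

In Case I, realize the raising in (R) by operators, and compress them to the orthogonal complement of the first $D$ eigenvectors of their sum. The resulting data $q$ satisfy $q^k\gtrsim S^{D-y_k}\beta^k$ and, for large indices,
\[
q^0\le S^D\alpha,\qquad q^k\ge S^D\beta^k .
\]
Next, average the lowerings in (L) over $k\in K$, or take $\theta$ itself if $K$ is empty. Realize the average by operators. Compress them to the orthogonal complement of a $D$-dimensional space containing the first $d_k$ eigenvectors of each summand. The resulting data $\tilde q$ satisfy $\Gamma(S^{d_k}\beta^k,\tilde q^k)=\infty$ for $k\in K$ and, outside finitely many places in the support of $p$,
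\[
\tilde q^0\ge S^D\alpha,\qquad\tilde q^k\le S^{d_k}\beta^k .
\]
Both $q-p$ and $\tilde q-p$ are balanced.

Put $p_t=(1-t)p+t\tilde q$. Define $\theta^\pm$ by the following entrywise formulas:
\begin{align*}
\theta^{-,0}&=\max\{p^0,q^0\},&\theta^{-,k}&=\min\{q^k,\ S^{D-y_k}\beta^k,\ p^k+t\},\\
\theta^{+,0}&=\min\{p^0,p_t^0\},&\theta^{+,k}&=\max\{\theta^{-,k},\ p_t^k\}.
\end{align*}
Proposition \ref{interp}, applied to $p_t$ and $q$, gives an admissible $r$ between $\theta^-$ and $\theta^+$, with $r-p$ balanced. At each place, the excess of $r$ over $p$, in the sense of our order, is at most $\min\{t,|q-p|\}+t|\tilde q-p|$. This tends to zero in $\ell^1$. By balance, $r\to p$ in $\ell^1$.

Properties (a) and (b) follow from $r^k\ge\theta^{-,k}$. Property (c) follows because $r^k\le\max\{S^{d_k+1}\beta^k,p_t^k\}$ for large indices when $k\in K$. The remaining requirements hold outside a fixed finite part of the support of $p$. On that part the bounds on $p^k$ are strict, since every $k$ has a free step; so they hold for $r^k$ when $t$ is small. It remains to reset finitely many entries of $r^0$ to those of $p^0$, compensating in $r^1_1$. This preserves admissibility, by Proposition \ref{stable} and Lemma \ref{land} applied at $X^D$.

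\emph{Step 2: the intermediate tuples.} Fix $k$ and omit it from the notation. An \emph{array} is a family $(R_i^j)$, $0\le j\le D$, $i\ge1$, such that
\[
R_{i+1}^{j-1}\le R_i^j\le R_i^{j-1},
\]
with equality on the left when step $j$ is not free. Arrays are closed under convex combinations and under entrywise maxima and minima. The $k$th sequences of $X^0,\dots,X^D$ form an array $P$. The largest array with first row $\beta$ and last row $r$ is
\[
M_i^j=\min\{\beta_{i+d(j)},\ r_{i-D+j}\},\qquad\text{where }r_i=\infty\text{ for }i\le0 .
\]
Put $\delta=t+\|r-p\|_\infty$ and $R=\min\{M,P+\delta\}$. This array has first row $\beta$ and last row $r$. It tends to $P$ entrywise as $t\to0$, it dominates $\min\{M,P\}$, and it equals $M$ for large $i$.

Let $k$ be infinite, and let $j=s+d(j)$ be its $s$th free step. By (a),
\begin{equation}\label{dini}
\sum_i\big(1-R_i^j/\beta_{i+d(j)}\big)<\infty\qquad\text{if }s\le y_k .
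\end{equation}
If $s\le x_k$, property (b) and the inequality $R\ge\min\{M,P\}$ show that the terms of this series are dominated by a summable sequence independent of $t$. Note that they dominate the numbers $1-R_i^j/R_i^{j-1}$.

\emph{Step 3: strictness.} Take $t_\nu\to0$, and write $r_\nu,R_\nu$ for the corresponding tuples and arrays. Choose weights $\lambda_\nu>0$ decreasing so fast that they, and their products with the finitely many sums \eqref{dini} for $R_\nu$, are summable. Replace $r_n,R_n$ by the normalized averages of $r_\nu,R_\nu$ over $\nu\ge n$, with these weights. All the properties obtained so far are preserved.

Each strict inequality satisfied by $P$ holds for $R_\nu$ when $\nu$ is large. Hence the new arrays interlace strictly at all free steps. In Case I the new tuples $r_n$ are also interior. Indeed, fix a finite part of the support. By Proposition \ref{stable} and Lemma \ref{land}, small balanced perturbations of $r_\nu$ on that part are admissible when $\nu$ is large, and the average inherits this property.

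\emph{Step 4: divergence.} Let $k\in K$, and let $j$ be its $s$th free step, with $s>y_k$. Form $M$ with the last row $r$ obtained in Step 3, and put $h(j')=d(D)-d(j')$. Define $W^{j'}=M^{j'}$ for $j'<j$, and
\[
W_i^{j'}=\max\{M^{j-1}_{i+j'-j+1},\ r_{\max\{1,\,i-h(j')\}}\},\qquad j'\ge j .
\]
For $j'=j-1$ this formula would give $M^{j-1}$, and for $j'=D$ it gives $r$. Being a maximum of two arrays on these rows, $W$ is an array with first row $\beta$ and last row $r$.

We claim that the disjoint intervals $[W_i^j,M_i^{j-1})$ cover $\bigcup_i[r_i,\beta_{i+d(D)})$. Let $\xi$ belong to the latter set, and let $i$ be least with $r_i\le\xi$. Then $\beta_{i+d(D)}>\xi$. Since $h(j)<D-j+1$, it follows that $M^{j-1}_{i+h(j)}>\xi$. If $i'\ge i+h(j)$ is the largest index with $M_{i'}^{j-1}>\xi$, then $W_{i'}^j\le\xi$. This proves the claim.

By (c), the covered set has infinite measure for $d\xi/\xi$. Therefore
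\[
\sum_i(M_i^{j-1}-W_i^j)/M_i^{j-1}=\infty .
\]
Replace $R_n$ by its convex combination with these finitely many arrays $W$, giving them positive weights of sum $1/(n+1)$. All arrays involved are at most $M$, so now $\sum_i(1-R_i^j/R_i^{j-1})=\infty$ at each of these steps. Strictness is preserved, and the rows up to the $y_k$th free step only increase.

\emph{Step 5: lifting.} For $0<j<D$, the sequence $S^j\alpha$ and the rows $R^j$ form a tuple which converges in $\ell^1$ to the data of $X^j$. Make its difference from $\theta$ exactly balanced by adjusting the first entry of $R^j$ for one infinite $k\ne l_j$. This entry occurs only in inequalities which are strict for $P$, so the adjustment is harmless for large $n$. We now have a chain of steps from $\theta$ to $r_n$.

In Case I, Propositions \ref{stable} and \ref{irred} give irreducible $Y_n^D\in\M(r_n)$ tending to $X^D$. In Case II take $Y_n^D=X^D$. Apply Corollary \ref{lift} $D$ times to obtain $Y_n$. By the product formula in Lemma \ref{compress}, (i) follows from \eqref{dini}, (ii) from dominated convergence, and (iii) from Step 4.
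\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
In Case II, apply Lemma \ref{stage} once, with $x_1=0$ and $y_1=z_1$. The first summand of $Y_n^D$ is injective, so \eqref{count} gives the result.

In Case I, let $k_n$ run cyclically through the indices with $z_k<\infty$; if there are none, omit what concerns $k_n$. Fix a complete metric on $\M(\theta)$, and begin with $n$ larger than all finite $z_k$. We construct increasing depths $D_n$, solutions $X_n$ regular to depth $D_n$, and nested closed balls $\mathcal B_n$ centered at $X_n$ with radii tending to zero. We require that:
\begin{enumerate}
\item[(A)] every point of $\mathcal B_n$ can be deflated $D_n$ times;
\item[(B)] $\pi_{k,s}(X_n)>c_{k,s}$ for infinite $k$ and $s\le\min\{n,z_k\}$, where $c_{k,s}>0$ is chosen when the pair $(k,s)$ first occurs;
\item[(C)] for $k=k_n$, the $(z_k+1)$st singular value of $\Pi(B_k)A$ is less than $1/n$ on $\mathcal B_n$.
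\end{enumerate}

Choose $D_n$ so that $l_{D_n}\ne k_n$ and every $k$ has more than $n$ free steps before step $D_n$. Perturb $X_{n-1}$ slightly to make it regular to depth $D_n$, keeping the numbers in (B). Apply Lemma \ref{stage} with $x_k=\min\{n-1,z_k\}$ and $y_k=\min\{n,z_k\}$. At the first stage, start instead from any solution regular to depth $D_n$ and take $x_k=0$. We obtain a solution $Y$ satisfying (B), arbitrarily close to the starting point.

The solution $Y^{D_n-1}$ is irreducible, so its data are interior. By (iii), Proposition \ref{free} applies to these data, with $l=l_{D_n}$ and $k=k_n$. Replace $Y^{D_n-1}$ by a nearby solution with the same data which satisfies the conclusions of Propositions \ref{regprop} and \ref{free}. Lift it to a solution $X_n$ in the interior of $\mathcal B_{n-1}$. Property (B) is unaffected, and \eqref{count}, at depth $D_n-1$, gives $\dim\ker B_k=z_k$ for $k=k_n$.

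Each singular value of $\Pi(B_k)A$ is upper semicontinuous, being the infimum over $t>0$ of the corresponding singular value of $t(t+B_k)^{-1}A$. So a small ball about $X_n$ satisfies (A) and (C).

Let $X$ be the common point of the balls. By upper semicontinuity, $\pi_{k,s}(X)\ge c_{k,s}$ for all infinite $k$ and all integers $s\le z_k$. Thus \eqref{count} gives $\dim\ker B_k\ge z_k$. When $z_k$ is finite, (C) gives $\rank\Pi(B_k)A\le z_k$. Since $A$ has dense range, $\dim\ker B_k=z_k$.
\end{proof}

\section{Boundary Tuples, Examples}

The assumption that $\theta$ is interior can be replaced by simplicity.

\begin{cor}\label{simple}
Let $\theta$ be a simple tuple with $\alpha$ of infinite rank, and let $z\in\{0,1,\dots,\infty\}^m$. The following conditions are equivalent:
\begin{enumerate}
\item There is $X\in\M(\theta)$ with $\dim\ker B_k=z_k$ for all $k$.
\item The nonzero entries of $\theta$ can be distributed among finitely or countably many admissible tuples $\theta_\nu$, and $z$ can be written as $\sum_\nu z_\nu$, so that for each $\nu$ one of the following holds:
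\begin{enumerate}
\item $\theta_\nu$ has finite support and $z_{\nu,k}=\rank\alpha_\nu-\rank\beta_\nu^k$ for all $k$;
\item $\theta_\nu$ is interior, has infinite support, and satisfies condition $(2)$ of Theorem \ref{main} with $z_\nu$.
\end{enumerate}
\end{enumerate}
\end{cor}

\begin{proof}
Decompose a solution according to the components of its graph. The infinite-dimensional summands have interior data by Lemma \ref{land}, and Theorem \ref{main} applies to them. Conversely, realize each $\theta_\nu$ with injective sum and kernel dimensions $z_\nu$, and form the direct sum.
\end{proof}

A kernel of $A$ of dimension $z_0$ simply adds $z_0$ to each $z_k$. Corollary \ref{simple} therefore decides, for positive compact operators with simple nonzero eigenvalues, whether $A$ is a sum of unitary conjugates of $B_1,\dots,B_m$.

For perturbations of finite rank, no auxiliary tuples are needed. In Case II, conditions (R) and (L) were used only to obtain (a) and (c) with $r^1=S^D\alpha$. This proves the following extension of the rank one criterion.

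\begin{cor}
Let $\theta$ be interior, with $\alpha$ of infinite rank and $\rho=\rho_1<\infty$. Write $\beta=\beta^1$. There is $X\in\M(\theta)$ with $\dim\ker B_1=z$ if and only if $z\le\rho$,
\[
\sum_i\Big(1-\frac{\alpha_{i+z}}{\beta_i}\Big)_+<\infty,
\]
and either $z=\rho$ or $\Gamma(\beta,S^\rho\alpha)=\infty$.
\end{cor}

We illustrate the theorem with the sequences of \cite[Section 6]{BLT}:
\[
\alpha_i=\frac1i,\qquad\beta_i=\gamma_i'=\frac1{2i},\qquad\gamma_i''=\frac1{2i-1}.
\]
It is shown there that $(\alpha,\beta,\gamma)$ is admissible whenever $\gamma'\le\gamma\le\gamma''$. The two endpoints are rigid as far as kernels are concerned. For $\theta'=(\alpha,\beta,\gamma')$, all the Ky Fan inequalities are equalities. This forces $B=C=A/2$, and so $z=(0,0)$. For $\theta''=(\alpha,\beta,\gamma'')$ we have $\sum_{i\le2n}\alpha_i=\sum_{i\le n}(\beta_i+\gamma_i'')$. Taking traces on a $2n$-dimensional space containing the first $n$ eigenvectors of $B$ and of $C$, we see that both kernels have dimension at least $n$. Thus $z=(\infty,\infty)$.

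At the midpoint $\theta=(\theta'+\theta'')/2$, on the other hand, \emph{every} pair $(z_1,z_2)$ occurs. First, $\theta$ is interior. For small $\eta$ on a fixed finite set of places,
\[
\theta+\eta=\tfrac14(\alpha+4\eta^0,\ \beta+4\eta^1,\ \gamma'+4\eta^0-4\eta^1)+\tfrac34(\alpha,\beta,\tilde\gamma)
\]
with $\gamma'\le\tilde\gamma\le\gamma''$, and the first triple is realized by diagonal operators.

Next, the necessity part of Theorem \ref{main} shows that $\theta'$ satisfies (L) for both summands. Averaging those lowerings with $\theta''$ gives (L) for $\theta$, since the terms and the gaps of $\gamma'$ and $(\gamma'+\gamma'')/2$ are comparable. Likewise, $\theta''$ satisfies (R) with the vector $(2y,2y)$ for every $y$. Averaging that raising with $\theta'$ gives (R) for $\theta$ with the vector $(y,y)$, because
\[
\beta_{i-y}+\beta_{i+y}\ge2\beta_i,\qquad\gamma''_{i-y}+\gamma'_{i+y}\ge\gamma_i''+\gamma_i'\qquad(i>y).
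\]

Repeated eigenvalues remain to be understood. Simplicity is used essentially in Lemma \ref{dilate} and in Propositions \ref{deflate} and \ref{irred}. We do not know whether condition (2) of Theorem \ref{main} is sufficient for the data of every irreducible solution.

\end{document}
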